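\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title[On the countability theorem for 2-cocycles]{On the countability theorem for $\mathrm{II}_1$ factors arising from 2-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nicoara, Popa and Sasyk: if $H\subset G$ has the relative property (T), then the cocycles $\mu$ for which $L_\mu(G)$ embeds into a given separable finite von Neumann algebra restrict to only countably many classes in $\mathrm H^2(H,\T)$. The subgroup need not be normal. We apply the definition of the relative property (T) once, to an infinite tensor product, and look at the density operators that the fixed vector induces on the tensor factors. This removes from the proof both Jolissaint's theorem on continuity constants and the perturbation estimates for Hilbert--Schmidt operators.
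\end{abstract}

\maketitle

\section{Introduction}

Connes' theorem that the $\mathrm{II}_1$ factor of an ICC Kazhdan group has countable fundamental group (\cite{C}) was the first of many countability results obtained by combining rigidity with separability (see e.g.\ \cite{P}, \cite{O}, \cite{GP}). Nicoara, Popa and Sasyk found in \cite{NPS} a result of this kind for scalar 2-cocycles, which requires only the relative property (T). The purpose of this note is to give a simpler proof of their result.

We first fix the terminology. A \emph{projective representation} of a discrete group $G$ is a map $\pi$ from $G$ to the unitary group of a non-zero Hilbert space or von Neumann algebra such that $\pi(g)\pi(h)=\mu_{g,h}\pi(gh)$ for some scalars $\mu_{g,h}\in\T$. The function $\mu$ is a 2-\emph{cocycle}. The group $\mathrm H^2(G,\T)$ consists of the 2-cocycles modulo the \emph{coboundaries} $\lambda_g\lambda_h\overline{\lambda_{gh}}$, where $\lambda:G\to\T$. Every 2-cocycle $\mu$ comes from the twisted regular representation on $\ell^2(G)$, given by $u_g\delta_h=\mu_{g,h}\delta_{gh}$, and $L_\mu(G)$ denotes the von Neumann algebra generated by the $u_g$. A finite von Neumann algebra $M$ is \emph{separable} if its predual is separable. It then has a faithful normal tracial state $\tau$, and $L^2(M)=L^2(M,\tau)$ is separable. Embeddings are normal, but need not be unital.

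The motivating examples are the rotation factors $M_\alpha(\Gamma)=L_{\mu_\alpha}(\Z^2\rtimes\Gamma)$, where $\alpha\in\T$ and $\Gamma\subset SL(2,\Z)$ is non-amenable. Here $\mu_\alpha$, whose formula is recalled in Section 2, makes the two generators of $\Z^2$ commute up to the scalar $\alpha$.

\begin{theorem}[\cite{NPS}]\label{rotation}
Let $\Gamma\subset SL(2,\Z)$ be non-amenable. A separable $\mathrm{II}_1$ factor contains a copy of $M_\alpha(\Gamma)$, unital or not, for at most countably many $\alpha\in\T$. Also, for each $\alpha_0\in\T$ there are at most countably many $\alpha$ such that $M_\alpha(\Gamma)$ is stably isomorphic to $M_{\alpha_0}(\Gamma)$.
\end{theorem}

As noted in \cite{NPS}, this recovers Ozawa's theorem that no separable $\mathrm{II}_1$ factor is universal (\cite{O}). It is a consequence of the main result of \cite{NPS}:

\begin{theorem}[\cite{NPS}]\label{main}
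Suppose that the inclusion of discrete groups $H\subset G$ has the relative property \textup{(T)}. Then for every separable finite von Neumann algebra $M$ the set
\[
\{\,\mu|_H \;:\; \mu\in \mathrm H^2(G,\T),\ L_\mu(G)\text{ embeds into }M\,\}\subset \mathrm H^2(H,\T)
\]
is at most countable.
\end{theorem}

The existing proof has three steps. The first strengthens the relative property (T), so that the $H$-fixed vector can be chosen \emph{close} to the almost invariant one. This is easy when $H$ is normal. In general it is a theorem of Jolissaint (\cite{J}), of which Peterson and Popa gave a shorter proof using infinite products of positive definite functions (Appendix of \cite{PP}). The second step (Lemma 1.1 in \cite{NPS}) applies the first to $\rho\otimes\overline\rho$, for a projective representation $\rho$. It yields an $H$-invariant Hilbert--Schmidt operator near a rank one projection, which is then perturbed to an invariant rank one projection. Chatterji, Witte Morris and Shah gave a variant of this perturbation argument with better constants (Proposition 3.8 in \cite{CMS}). The third step is a separability argument.

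We replace the first two steps by a single lemma, in which it does not matter where the fixed vector lies. The reason is that \emph{every} vector of an infinite tensor product agrees asymptotically with the reference vectors on the remote tensor factors. So any $H$-fixed unit vector of $\bigotimes_n(\rho_n\otimes\overline{\rho_n})$ induces, on the space of a remote $\rho_n$, an $H$-invariant density operator with an eigenvalue larger than $1/2$. The corresponding eigenspace is an invariant line, and it trivializes the cocycle of $\rho_n$ on $H$. Beyond the definitions, the lemma uses only that normal states on $\mathcal B(\cH)$ are given by positive operators of trace one, and that these operators are diagonalizable. In the third step we use a convergent sequence, so that no uniform lower bound on the traces of the supports is needed.

The individual ingredients have earlier sources. The passage to $\rho\otimes\overline\rho$ and the comparison of two projective representations on $L^2(M)$ are taken from \cite{NPS}. The simplicity of an eigenvalue larger than $1/2$ is used for the same purpose in \cite{CMS}, where that bound is derived from closeness to a rank one projection. The closest precedent for our use of an infinite product is \cite{PP}. Infinite tensor products, which go back to \cite{vN}, also appear in the study of projective representations (\cite{BC}) and of Kazhdan sets (\cite{BG}). What we add is the direct passage from an arbitrary fixed vector to the invariant line.

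Theorem \ref{main} is proved in 1.1--1.3. Section 1 ends with a quantitative variant for normal subgroups, which is not needed for the proof. In Section 2 we deduce Theorem \ref{rotation}.

\section{Invariant lines and relative property (T)}

We use the same definition as \cite{NPS}. An inclusion of discrete groups $H\subset G$ has the \emph{relative property} (T) if there are a finite set $F\subset G$ and a number $\delta>0$ for which the following holds:

\smallskip
\noindent\textbf{(T)} \emph{If a unitary representation $\sigma$ of $G$ has a unit vector $\omega$ with $\|\sigma(g)\omega-\omega\|<\delta$ for all $g\in F$, then $\sigma(H)$ fixes some non-zero vector.}
\smallskip

We also recall the construction of infinite tensor products. For $n\geq1$, let $\sigma_n$ be a unitary representation of $G$ on $\cK_n$ and let $\omega_n\in\cK_n$ be a unit vector. Assume that
\[
s(g):=\sum_{n}\|\sigma_n(g)\omega_n-\omega_n\|<\infty\qquad\text{for all }g\in G.
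\]
Embed $\cL_m=\cK_1\otimes\dots\otimes\cK_m$ into $\cL_{m+1}$ by $\zeta\mapsto\zeta\otimes\omega_{m+1}$, and let $\cK$ be the completion of $\bigcup_m\cL_m$. Put $\omega=\omega_1\otimes\omega_2\otimes\cdots$ and $\cL_0=\C\omega$. The representations $V_m=\sigma_1\otimes\dots\otimes\sigma_m\otimes1\otimes\cdots$ on $\cK$, with $V_0=1$, satisfy
\[
\|V_m(g)\zeta-V_{m-1}(g)\zeta\|=\|\zeta\|\,\|\sigma_m(g)\omega_m-\omega_m\|\qquad\text{for }\zeta\in\cL_{m-1}.
\]
Hence $V_m(g)$ converges strongly to an isometry $\sigma(g)$, and $\|\sigma(g)\omega-\omega\|\leq s(g)$. Since multiplication is strongly continuous on bounded sets, $\sigma=\bigotimes_n\sigma_n$ is a unitary representation of $G$.

\begin{lemma}\label{line}
Let $G$ be countable and let $H\subset G$ have the relative property \textup{(T)}. For $n\geq1$, let $\rho_n$ be a projective representation of $G$ on $\cH_n$ and let $\xi_n\in\cH_n$ be a unit vector. Assume that $\|\rho_n(g)\xi_n-\xi_n\|\to0$ for every $g\in G$. Then, for some $n$, there is a $\rho_n(H)$-invariant line in $\cH_n$, and the cocycle of $\rho_n$ restricts to a coboundary on $H$.
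\end{lemma}

\begin{proof}
On $\cK_n=\cH_n\otimes\overline{\cH_n}$ put $\sigma_n=\rho_n\otimes\overline{\rho_n}$ and $\omega_n=\xi_n\otimes\overline{\xi_n}$. The cocycles cancel, so $\sigma_n$ is a unitary representation. Write $G=\{g_1,g_2,\dots\}$. After passing to a subsequence we may assume that
\[
\|\sigma_n(g)\omega_n-\omega_n\|<2^{-n}\delta\qquad\text{for all }g\in F\cup\{g_1,\dots,g_n\}.
\]
Then $s<\infty$ on $G$ and $s<\delta$ on $F$. By (T), the representation $\sigma=\bigotimes_n\sigma_n$ has an $H$-fixed unit vector $\eta\in\cK$.

For $x\in\mathcal B(\cH_n)$, let $\iota_n(x)\in\mathcal B(\cK)$ act as $x$ on the tensor factor $\cH_n$ and as the identity on all the others, including $\overline{\cH_n}$. The state $x\mapsto\langle\iota_n(x)\eta,\eta\rangle$ is normal, so there is a unique positive operator $T_n$ of trace one on $\cH_n$ such that
\[
\Tr(T_nx)=\langle\iota_n(x)\eta,\eta\rangle\qquad\text{for all }x\in\mathcal B(\cH_n).
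\]
We have $\sigma(g)\iota_n(x)=\iota_n(\rho_n(g)x\rho_n(g)^*)\sigma(g)$, because this holds with $V_m$ in place of $\sigma$ for all $m\geq n$. As $\eta$ is $H$-fixed, the state is invariant under conjugation by $\rho_n(H)$. Thus $T_n$ commutes with $\rho_n(H)$.

Let $q_n$ be the projection onto $\C\xi_n$. The projection $\iota_n(q_n)$ is the identity on $\cL_{n-1}$, so it tends strongly to $1$. Therefore
\[
\langle T_n\xi_n,\xi_n\rangle=\langle\iota_n(q_n)\eta,\eta\rangle\longrightarrow1.
\]
For large $n$ the largest eigenvalue of $T_n$ thus exceeds $1/2$, and it is simple because $\Tr(T_n)=1$. Its eigenspace $\C\zeta$ is invariant under $\rho_n(H)$. Writing $\rho_n(h)\zeta=\lambda_h\zeta$ for $h\in H$, we see that the cocycle of $\rho_n$ takes the value $\lambda_h\lambda_k\overline{\lambda_{hk}}$ at $(h,k)\in H\times H$.
\end{proof}

\begin{theorem}\label{projective}
Let $G$ be countable, let $H\subset G$ have the relative property \textup{(T)}, and let $M$ be a separable finite von Neumann algebra. Consider all projective representations $\pi:G\to\mathcal U(pMp)$, where $p$ ranges over the non-zero projections of $M$. Their cocycles restrict to at most countably many classes in $\mathrm H^2(H,\T)$.
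\end{theorem}

\begin{proof}
Choose one projective representation for each class that occurs. They form a subset $X$ of the separable metrizable space $L^2(M)^G$. If $X$ is uncountable, it has a non-isolated point. So there are $\pi\in X$ and $\pi_n\in X\setminus\{\pi\}$ with $\|\pi_n(g)-\pi(g)\|_2\to0$ for all $g\in G$. Let $p,p_n$ be the corresponding projections and $\mu,\mu_n$ the cocycles. The formula
\[
\rho_n(g)\zeta=\pi_n(g)\,\zeta\,\pi(g)^*
\]
defines a projective representation of $G$ on $p_nL^2(M)p$ with cocycle $\mu_n\overline\mu$. In $L^2(M)$ we have $p_n=\pi_n(e)\pi_n(e)^*\to p$, and so
\[
p_np\longrightarrow p\neq0,\qquad \rho_n(g)(p_np)=\pi_n(g)\pi(g)^*\longrightarrow p .
\]
After discarding finitely many $n$, we can therefore apply Lemma \ref{line} to the vectors $\xi_n=p_np/\|p_np\|_2$. It shows that $\mu_n\overline\mu$ is a coboundary on $H$ for some $n$, contrary to the choice of $X$.
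\end{proof}

\begin{corollary}
Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
We may assume that some $L_\mu(G)$ embeds into $M$. This algebra is then separable, and so is its $L^2$-space $\ell^2(G)$. Hence $G$ is countable. Any embedding $\theta:L_\mu(G)\to M$ gives a projective representation $g\mapsto\theta(u_g)$ in $\theta(1)M\theta(1)$ with cocycle $\mu$, so Theorem \ref{projective} applies.
\end{proof}

The proof of the main theorem is now complete. For normal subgroups, counting multiplicities also gives an explicit form of Lemma \ref{line} that needs no infinite tensor product. It starts as in \cite{NPS} and \cite{CMS}, but again avoids the perturbation estimates.

\begin{proposition}\label{normal}
Let $H$ be a normal subgroup of a discrete group $G$, and let $F,\delta$ satisfy \textup{(T)}. Let $\rho$ be a projective representation of $G$ with a unit vector $\xi$ such that $\operatorname{dist}(\rho(g)\xi,\C\xi)<\delta/2$ for all $g\in F$. Then $\rho(H)$ leaves a line invariant.
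\end{proposition}

\begin{proof}
Let $G$ act on the Hilbert--Schmidt operators by conjugation with $\rho$. The projection $q$ onto $\C\xi$ satisfies
\[
\|\rho(g)q\rho(g)^*-q\|_{\HS}^2=2-2|\langle\rho(g)\xi,\xi\rangle|^2<\delta^2/2\qquad\text{for all }g\in F.
\]
Let $T$ be the orthogonal projection of $q$ onto the space of $H$-fixed operators. That space is closed under adjoints, so $T=T^*$. It is $G$-invariant because $H$ is normal, so each $g\in F$ moves $q-T$ by less than $\delta/\sqrt2$. Its orthogonal complement contains $q-T$ and has no non-zero $H$-fixed vector, so (T) forces $\|q-T\|_{\HS}^2<1/2$. Thus
\[
\langle T\xi,\xi\rangle=\langle T,q\rangle_{\HS}=\|T\|_{\HS}^2=1-\|q-T\|_{\HS}^2>1/2 .
\]
Let $t$ be the largest eigenvalue of $T$ and $m$ its multiplicity. Then $t>1/2$ and $mt^2\leq\|T\|_{\HS}^2=\langle T\xi,\xi\rangle\leq t$. Hence $m=1$, and the eigenspace is the required line.
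\end{proof}

\begin{remark}
When $H$ is normal, Proposition \ref{normal} can replace Lemma \ref{line} in the proof of Theorem \ref{projective}. It is then enough to take a non-isolated point of $X$ for the separable pseudometric $\max_{g\in F\cup\{e\}}\|\pi(g)-\pi'(g)\|_2$. So for normal $H$, Theorem \ref{projective} also holds when $G$ is uncountable.
\end{remark}

\section{Examples}

We finish by deriving the applications, following \cite{NPS}. Let $\nu$ be the standard symplectic form on $\Z^{2d}$, and let $\Gamma$ be a subgroup of $Sp(2d,\Z)$. For each $\alpha\in\T$ choose a square root $\alpha^{1/2}$. Since $\nu$ is bilinear and $\Gamma$-invariant, the formula
\[
\mu_\alpha\big((x,\gamma),(y,\gamma')\big)=(\alpha^{1/2})^{\nu(x,\gamma y)}
\]
defines a 2-cocycle on $\Z^{2d}\rtimes\Gamma$. Put $M_\alpha(\Gamma)=L_{\mu_\alpha}(\Z^{2d}\rtimes\Gamma)$. For $d=1$ and $\Gamma\subset Sp(2,\Z)=SL(2,\Z)$ non-amenable, these are the rotation factors of the introduction.

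\begin{corollary}\label{symplectic}
Assume that $\Z^{2d}\subset\Z^{2d}\rtimes\Gamma$ has the relative property \textup{(T)}, and let $M$ be a separable finite von Neumann algebra. Then there are at most countably many $\alpha\in\T$ such that $M_\alpha(\Gamma)$ embeds into $M\otimes M_k(\C)$ for some $k\geq1$.
\end{corollary}

\begin{proof}
Choose $x,y\in\Z^{2d}$ with $\nu(x,y)=1$. Then $\mu_\alpha(x,y)/\mu_\alpha(y,x)=\alpha$. Coboundaries on an abelian group are symmetric, so the class of $\mu_\alpha$ in $\mathrm H^2(\Z^{2d},\T)$ determines $\alpha$. Now apply Theorem \ref{main} to each of the algebras $M\otimes M_k(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rotation}]
As in \cite{NPS}, the hypothesis is supplied by Burger's theorem: $\Z^2\subset\Z^2\rtimes\Gamma$ has the relative property (T) for every non-amenable $\Gamma\subset SL(2,\Z)$ (Example 2 on page 62 of \cite{B}). Corollary \ref{symplectic} then gives the first assertion. A factor stably isomorphic to $M_{\alpha_0}(\Gamma)$ is by definition isomorphic to a corner of some $M_{\alpha_0}(\Gamma)\otimes M_k(\C)$. So the same corollary, with $M=M_{\alpha_0}(\Gamma)$, gives the second.
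\end{proof}

\end{document}
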